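\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Newforms of level $13$, $78$, and $390$]{Realizing the newforms of
level $13$, $78$, and $390$ on double covers of the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
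Logan realized newforms of weight $4$ and level $13$, $78$, and
(conditionally) $390$ in rigid Calabi-Yau threefolds.  We give a shorter
proof that treats the three cases together and removes the condition.  An
elliptic fibration reduces the geometry to that of a few plane curves, and
congruences modulo $2$ and $3$ bound the level.  Two traces of Frobenius,
computed by hand, then locate each form in the tables of newforms.
\end{abstract}

\maketitle

\section{Introduction}
A newform of weight $2$ with integer coefficients comes from an elliptic curve
over $\Q$.  In weight $3$, all known newforms with integer coefficients come
from K3 surfaces \cite{es}.  Mazur and van Straten asked whether Calabi-Yau
threefolds do the same job in weight $4$.  So far the evidence consists of
examples, many of them collected by Meyer \cite{meyer}.

\begin{defn}
A smooth compact threefold is {\em Calabi-Yau} if its canonical bundle is
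trivial and $h^{1,0}=h^{2,0}=0$.  It is {\em rigid} if moreover $b_3=2$.
As in \cite{logan} and \cite{meyer}, we also apply these terms to a projective
nodal threefold $X$ over $\Q$ when they hold for its small resolutions over
$\C$, which need not be projective.  The {\em representation on $H^3$} is then
$H^3(\tilde X_{\bar\Q},\Q_\ell)$, where $\tilde X$ is the blowup of the nodes.
\end{defn}

We prove the main theorem of Logan's paper \cite{logan} in the following form.

\begin{thm}\label{main}
For $N=13,78,390$ there is a rigid Calabi-Yau threefold $X_N$ over $\Q$ whose
representation on $H^3$ is that of the newform $13/1$, $78/4$, $390/5$
respectively of \cite[Appendix C]{meyer}.  The threefold $X_{13}$ is smooth and
projective, and each of the others has two nodes.
\end{thm}

In \cite{logan} the case $N=390$ assumes that a table of cubic fields is
complete.  The proof there resolves three double octics separately with the
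help of Magma, deduces rigidity from deformation theory, and counts points on
every exceptional divisor.  It then applies the methods of Faltings-Serre and
Livn\'e, which need tables of number fields and point counts at primes up to
$353$.  We know of no other proof.

We keep Logan's threefolds up to birational equivalence and twist, but present
them as the pullback of one family of plane cubics to a double plane.
Rigidity then comes down to an Euler characteristic, and the trace of Frobenius
to a sum over $\F_p^2$.  Reducing this sum modulo $2$ and $3$ shows that the
level divides $2340$.  So only the traces at $7$ and $11$ are needed.  The one
piece of numerical input is a look-up in the tables of newforms, stated as
Fact \ref{tables}.

The plan of bounding the level and then consulting tables is due to Dieulefait
\cite{dieu}.  Logan points out that the general bound is too large for these
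examples, so the issue is to improve it.  Congruences from automorphisms of
small order are a familiar tool; see \cite{dummigan} for a recent use of a
residual representation in a similar problem.  The use of the Weil bound to
determine a Betti number goes back to \cite{wvg}.

\section{The threefolds of level $13$, $78$, and $390$}\label{sec:geom}
Let $(A:B:C)$ be coordinates on $\P^2$, and put
$$s=A+B+C,\qquad m=ABC,\qquad \delta=s^3-27m,\qquad W=A-C.$$
To $P\in\P^2$ we attach the projective plane cubic $E_P$ with affine equations
$$x+y+z=s,\qquad xyz=m.$$
Setting $\xi=-yz$, $\eta=y^2z$ gives $\eta^2+s\xi\eta+m\eta=\xi^3$.  So for
$m\delta\ne0$ it is an elliptic curve with a rational point of order $3$.

The curve $\Gamma:\delta=0$ is a cubic with a node at $(1:1:1)$, parametrized
by $(1:-u^3:(u-1)^3)$.  It meets $m=0$ only at the three {\em flexes}
$u=0,1,\infty$.  At a flex, $E_P$ consists of three concurrent lines.
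Elsewhere on $m=0$ it is a triangle of rational lines.  Elsewhere on $\Gamma$
it is irreducible, with a node whose tangents are defined over $\Q(\sqrt{-3})$.

\begin{defn}
With $(a,b,c)$ as in Table \ref{params}, let
$$Q=W(aA-bB)-cB(B-A),\qquad D=AWQ.$$
Let $S$ be the minimal resolution of the double plane $t^2=D$, and let
$X_0\to S$ be the pullback of the family $E_P$.
\end{defn}

Everything below is read off from the restrictions
\begin{equation}\label{restr}
\begin{aligned}
D|_{B=0}&=aA^2W^2,\\
D|_{C=0}&=A^2\bigl(aA^2+(c-b)AB-cB^2\bigr),\\
D|_\Gamma&=(u^2-u+1)^2(u-2)R(u),
\end{aligned}
\end{equation}
where $R(u)=(u-2)(a+bu^3)+cu^3(u+1)$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
$N$&$(a,b,c)$&$R(u)$&$A^{-2}D|_{C=0}$\\\hline
$13$&$(1/4,0,-1)$&$-(4u^4+4u^3-u+2)/4$&$(A-2B)^2/4$\\\hline
$78$&$(1,1,-9)$&$-(u+1)^2(8u^2-5u+2)$&$(A-B)(A-9B)$\\\hline
$390$&$(-512,-5,6)$&$(u^2+8u-32)^2$&$-512A^2+11AB-6B^2$\\\hline
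\end{tabular}
\smallskip
\caption{The three sets of parameters.}\label{params}
\end{table}

\begin{remark}\label{same}
The equations of $E_P$, read in $\P^5$, define the Segre cubic.  The projection
$(x-A:y-A:z-A:W)$ maps it birationally to $\P^3$.  The octic
$V_0(aV_0+bV_1+cV_2)$ of \cite[Section 4]{logan} pulls back to
$(xy+yz+zx-AB-BC-CA)^2D$.  The three points $(a:b:c)$ are Logan's discovery.
\end{remark}

The conic $Q$ is smooth for $N=13,390$, and $Q=(A-B)(W-9B)$ for $N=78$.  The
singular points of $D$ are
$$P_1=(0:1:0),\quad P_2=(0:0:1),\quad P_3=(1:0:1),$$
$$P_4=(1:1:1),\quad P_5=(0:b:c),$$
and, for $N=78$, the point $P_6=(1:1:-8)$ of $\Gamma$.  They are nodes, except
that $P_2=P_5$ is a tacnode for $N=13$.  All of them lie on $m\delta=0$.  We
also write $P_0=(1:0:0)$.

Thus $S$ is a rational surface with $K_S=-L$, where $L$ is the pullback of a
line.  By (\ref{restr}), the divisor $m\delta=0$ on $S$ has normal crossings
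except above the flexes.  Its components are smooth rational curves, apart from
the strict transform $\Gamma'$ of $\Gamma$.  This is the curve
$t^2=(u-2)R(u)$, normalized at $u=-1$ if $N=78$.

\begin{prop}\label{is-cy}
The variety $X_0$ has a projective crepant partial resolution $X=X_N$ over $\Q$
which is a Calabi-Yau threefold.  It is smooth for $N=13$ and has two nodes
otherwise.
\end{prop}

\begin{proof}
As for a Weierstrass model, the relative dualizing sheaf of $\pi:X_0\to S$ is
$\pi^*L$, and $R^1\pi_*\cO=L^{-1}=K_S$.  So $X_0$ has trivial dualizing sheaf
and $h^1(\cO)=h^2(\cO)=0$.  A crepant resolution inherits these properties.

Near a node of a fibre, $X_0$ has an \'etale local equation $vw=m$ or
$vw=\delta$.  Above two of the flexes $m$ is a local coordinate on $S$, and
$X_0$ is smooth.  The third flex lies on the branch line $A=0$, and there the
local equation is $t^2=xyz$.

Whenever a component $f=0$ of $m\delta=0$ has multiplicity at least $2$, blow
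up the singular curves $v=w=f=0$ above it, one at a time.  This is crepant.  It
replaces $vw=f^2g$ by $vw=g$ and smooth charts.  At the third flex it is the
usual resolution of $t^2=xyz$ by blowing up the three singular lines in turn.

What remains are nodes $vw=f_1f_2$ above crossings of two branches of odd
multiplicity.  In $m=0$ the components of odd multiplicity are the strict
transforms of $B=0$ and $C=0$ and one exceptional curve above each of $P_3$ and
$P_5$.  They cross one another only above $P_0$, above $P_3$, and, for $N=13$,
above $(2:1:0)$.  Blow up the Weil divisors $x=0$ and $y=0$ over the strict
transform of $B=0$.  For $N=13$ do the same over one of the two components of
the strict transform of $C=0$.  This gives small resolutions of all these nodes.

In $\delta=0$ the exceptional curve above $P_4$ has multiplicity $2$.  So the
only crossings left are the two points of $\Gamma'$ above $P_6$ for $N=78$, and
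the two nodes of $\Gamma'$ for $N=390$.
\end{proof}

A small change in $c$ makes $R$ squarefree and removes the last two nodes.  So
$X_{78}$ and $X_{390}$ are limits of smooth Calabi-Yau threefolds, as
\cite{logan} requires of singular ones.

\section{The middle cohomology}\label{sec:coh}
Let $V=H^3(\tilde X_{\bar\Q},\Q_\ell)$.  Let $\cF$ be the local system
$H^1(E_P,\Q_\ell)$, and let $\Lambda$ be the local system of rank $1$ defined by
$t^2=D$.  We write $\IC$ for the intermediate extension, placed so that the
local system is in degree $0$, and put $\cK=\IC_{\P^2}(\cF\otimes\Lambda)$.
We use the decomposition theorem, purity, and Artin vanishing from \cite{bbd}.
The quadratic character attached to $\sqrt d$ is denoted $[d]$, and $\omega$ is
a primitive cube root of unity.

\begin{lemma}\label{stalks}
We have $V\cong H^2(\P^2,\cK)$.  In degree $0$ the stalk of $\cK$ vanishes on
$D=0$ and is $H^1(E_P)\otimes\Lambda_P$ elsewhere.  The only other nonzero
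stalks are in degree $1$.  They are $M_P(-1)$, with $M_P$ as follows.
$$\begin{array}{l|l}
P&M_P\\\hline
P_0,\ P_2,\ P_3&[a]\\
P_1&[-c]\\
P_4&\Ind_{\Q(\omega)}^\Q[a-b-c\omega]\\
(2:1:0),\text{ if }N=13&[1]\\
P_6,\text{ if }N=78&[-15]\\
u=-4\pm4\sqrt3\text{ (together), if }N=390&\Ind_{\Q(\sqrt3)}^\Q[6-4\sqrt3]
\end{array}$$
\end{lemma}

\begin{proof}
Apply the decomposition theorem to $\tilde X\to S$.  Besides $\IC_S(\cF)[-1]$,
the summands are constant sheaves in even degree on $S$, geometrically constant
sheaves in degree $2$ on smooth rational curves (from the extra components of
fibres), and sheaves on points.  The surface $S$ and these curves have no odd
cohomology, and no fibre has an $H^3$.  Hence $V=H^2(S,\IC_S(\cF))$.

The stalk of $\IC_S(\cF)$ in degree $0$ is $H^1(E_P)$.  Above a flex there is
nothing more.  Indeed, the fibre there has as many components ($3$ or $6$) as
its neighbours on $m=0$, so the other summands use up its $H^2$.  At a crossing,
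the two local monodromies are unipotent with proportional logarithms
$N_1,N_2$, and the stalk is the cohomology of
$\cF\to(N_1\cF\oplus N_2\cF)(-1)$ \cite{cks}.  In degree $1$ this is the line
$H^1(E_P)(-1)$, twisted by the sign of the permutation of the two branches.
Here $H^1(E_P)$ is $[1]$ on $m=0$ and $[-3]$ on $\Gamma$.

Now push forward to $\P^2$.  A summand supported at a point would give a class
of weight $3$ in the $H^2$ of an exceptional fibre with coefficients in
$\IC_S(\cF)$.  By the last paragraph that group has weight $2$.  So the direct
image is $\IC_{\P^2}(\cF)\oplus\cK$, where $\cK$ is the part that is odd under
$t\mapsto-t$.

The total space of the $E_P$ over $\P^2$ is the Segre cubic blown up in three
smooth points.  The Segre cubic is resolved by the blowup of $\P^3$ in five
points and ten lines, which has no $H^3$.  Therefore $H^2(\P^2,\IC(\cF))=0$,
which proves the first claim.

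The odd part of the stalks in degree $1$ receives one dimension from each pair
of crossings exchanged by $t\mapsto-t$, and one from each crossing whose two
branches are exchanged.  Such a pair is defined by the square root of the
leading coefficient of (\ref{restr}) at $P$.  This coefficient is, up to
squares, $a-b-c\omega$ at $u=-\omega$, $5$ at $P_6$, and $-6+4\sqrt3$ at
$u=-4+4\sqrt3$; the other entries are immediate.  Above the tacnode there are
two pairs, both rational.  One of them cancels against the odd class in the
$H^2$ of the chain of three exceptional curves.
\end{proof}

Let $M=\bigoplus M_P$, and define $H$ by $H^1(\P^2,\cK)=H(-1)$.

\begin{prop}\label{rank}
We have $\dim V=2+2\dim H$ and $H\subseteq[a]\oplus[-c]$.  If $N=13$ or $390$,
then $H=0$.
\end{prop}

\begin{proof}
Off $D=0$, the stalk of $\cK$ in degree $0$ has dimension
$2-1_{m=0}-1_\Gamma$.  The singular points of $D$ and the roots in
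(\ref{restr}) give these Euler characteristics:
$$\begin{array}{c|cccc}
N&\chi(\P^2\setminus D)&\chi(\{m=0\}\setminus D)&\chi(\Gamma\setminus D)&\dim M\\\hline
13&1&-1&-6&7\\
78&1&-2&-5&7\\
390&2&-2&-4&8
\end{array}$$
Then $\chi(\P^2,\cK)$ is twice the first column minus the other three, which is
$2$ in each row.  Since $H^0=H^4=0$ and $H^3$ is dual to $H^1$, the formula for
$\dim V$ follows.

The complement of a plane curve $Z$ is affine, so $H^1(\P^2,\cK)$ injects into
$H^1(Z,\cK)$ by Artin vanishing.  Taking the line $A=0$ gives
$H\subseteq M_{P_1}\oplus M_{P_2}$.

Next take $Z=\Gamma$.  The stalks in degree $0$ have weight $0$ there, so they
contribute only weights $\le1$.  As $H^1(\P^2,\cK)$ is pure of weight $2$, we
get $H\subseteq\bigoplus_{P\in\Gamma}M_P$.  The norm of $a-b-c\omega$ is $13/16$
for $N=13$ and $3^3\cdot97^2$ for $N=390$, and the norm of $6-4\sqrt3$ is $-12$.
None of these is a square in the quadratic field concerned.  So for $N=13,390$
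the induced representations are irreducible and contain no character.  Hence
$H=0$.
\end{proof}

\section{Counting points}\label{sec:count}
Let $\Sigma$ be $\{2,3,13\}$, $\{2,3,5,13\}$, $\{2,3,5,13,23,97\}$ for
$N=13,78,390$ respectively.  It contains the primes occurring in the nonzero
numbers among $a$, $b$, $c$, $a-b$, $b+c$, $a+b-2c$.  It also contains those in
the discriminants and mutual resultants of the irreducible factors in each line
of (\ref{restr}).  So for $p\notin\Sigma$ our configuration of curves keeps its
shape modulo $p$.  Then $\tilde X$ has good reduction, and Section
\ref{sec:coh} applies over $\F_p$.

Let $a_p$, $\mu(p)$, $\tau(P)$ be the traces of Frobenius on $V$, $M$,
$H^1(E_P)$, and let $\phi$ be the Legendre symbol modulo $p$.  From now on we
set $A=1$.  By Lemma \ref{stalks} and the trace formula,
\begin{equation}\label{trace}
a_p-(p+p^2)\tr(\Frob_p|H)=\sum_{B,C\in\F_p}\phi(D)\,\tau-p\,\mu(p).
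\end{equation}

\begin{thm}\label{rigid}
The threefolds $X_{13}$, $X_{78}$, $X_{390}$ are rigid, and $(a_7,a_{11})$ is
$(-13,-26)$, $(-32,50)$, $(8,12)$ respectively.
\end{thm}

\begin{proof}
If $s\ne0$, then $\tau$ depends only on $k=m/s^3$.  For $k\ne0$ it is $p-2$
minus the number of triples with sum $1$ and product $k$.  The values for
$k=0,1,\dots,p-1$ are
$$\begin{aligned}
p=7:&\quad 1,-1,2,-4,2,-1,1;\\
p=11:&\quad 1,6,-3,0,-3,3,0,3,-6,-1,0.
\end{aligned}$$
If $s=0$ and $p=7$, then $\tau=0,-1,-4,5$ for $m=0,\pm1,\pm2,\pm3$.  If $s=0$
and $p=11$, then $\tau=0$.  Summing first over $C$, we find:
$$\begin{array}{c|c|l|r|r|r}
N&p&\sum_C\phi(D)\tau\text{ for }B=0,\dots,p-1&\text{total}&\mu&\text{total}-p\mu\\\hline
13&7&5,-2,6,9,-5,9,0&22&5&-13\\
78&7&5,0,-3,-3,-5,4,5&3&5&-32\\
390&7&-5,-2,6,-2,-3,-5,5&-6&-2&8\\\hline
13&11&9,0,17,-5,5,9,-1,2,6,-7,-6&29&5&-26\\
78&11&9,0,17,11,1,11,11,2,-1,-2,24&83&3&50\\
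390&11&9,0,17,-4,7,8,3,5,-1,6,6&56&4&12
\end{array}$$
By Proposition \ref{rank} it remains to show that $h=\dim H$ is $0$ for $N=78$.
In that case $a$ and $-c$ are squares, so the Galois action on $H$ is trivial
and (\ref{trace}) gives $a_{11}=50+132h$.  The Weil bound gives
$a_{11}\le(2+2h)11^{3/2}<73+73h$.  Hence $h=0$.
\end{proof}

We now reduce (\ref{trace}) modulo $3$ and modulo $2$.  Let $a_p(\Gamma')$ be
the trace of Frobenius on the $H^1$ of the normalization of $\Gamma'$.

\begin{lemma}\label{mod3}
For $p\notin\Sigma$ we have $a_p\equiv a_p(\Gamma')+\kappa(1+p)\bmod3$, where
$\kappa=-1,0,1$ for $N=13,78,390$.
\end{lemma}

\begin{proof}
A smooth $E_P$ has a point of order $3$, and $\phi(-3)\equiv p\bmod 3$.  With
the description of the singular fibres, this gives
$$\tau\equiv(1+p)-p\,1_{m=0}-1_\Gamma \pmod 3.$$
Let $\epsilon$ be $1$ for $N=13$ and $0$ otherwise, and define $\epsilon'$
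likewise for $N=390$.  Write $\mu=3\phi(a)+\phi(-c)+\epsilon+\mu_\Gamma$, where
$\mu_\Gamma$ comes from the points of $\Gamma$.  Then
$$\begin{aligned}
\textstyle\sum_{B,C}\phi(D)&=p\,(\phi(a)+\epsilon'\phi(-3)),\\
\textstyle\sum_{m=0}\phi(D)&=(p-2)\phi(a)-\phi(-c)+\epsilon p,\\
\textstyle\sum_{\Gamma}\phi(D)&=-a_p(\Gamma')-\phi(-3)\mu_\Gamma.
\end{aligned}$$
The first formula comes from summing over $W$, in which $D$ is quadratic.  The
other two come from (\ref{restr}); in the last, $\mu_\Gamma$ accounts for the
double roots of $D|_\Gamma$.  On substituting into (\ref{trace}), the terms in
$\phi(a)$, $\phi(-c)$, and $\mu_\Gamma$ cancel modulo $3$.  What is left is
$a_p(\Gamma')+(\epsilon'-\epsilon)(1+p)$.
\end{proof}

\begin{lemma}\label{mod2}
Let $p\notin\Sigma$.  For $N=78,390$ the trace $a_p$ is even.  For $N=13$ it is
odd exactly when $4u^3+8u^2+5u-1$ has no root modulo $p$.
\end{lemma}

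\begin{proof}
We work modulo $2$ and discard terms whose parity is independent of $p$.  Two
such terms are $\mu(p)$ and the number of points with $D\ne0$.

Counting the fixed points of $x\leftrightarrow y$ gives $\tau\equiv1+n$, where
$n$ is the number of $x\in\F_p$ with $x^2(s-2x)=m$.  This holds for the singular
fibres too, by inspection.  So we must count the points with $WQ\ne0$ on the
surface $x^2(s-2x)=m$, whose equation can be written
$$(B-x^2)(C-x^2)=x^2(1-x)^2.$$
This surface has $(p-2)(p-1)+2(2p-1)$ points, of which $2p-2$ have $W=0$.  Both
numbers are even, so we are left with its curve $Q=0$, $W\ne0$.

We may replace this curve by its smooth projective model.  Indeed, the two
differ only above singular points of $D$ and tangencies of $Q$ with
$m\delta=0$.  Those points are rational or quadratic, and at each of them the
cubic in $x$ has a double root.  So the points added or removed are permuted by
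a $2$-group, and the number of them defined over $\F_p$ has constant parity.

For $N=78$ there are two rational components above $B=1$, each with $p+1$
points.  Apart from these, the substitution $u=(B-x)/(x-1)$, $w=W/(x-1)$
identifies the curve birationally with
$$aw(w+1-u)=u^2(w+2)(bw+cu+c).$$
This is a double cover of the $u$-line, with discriminant
$$\begin{aligned}
N=13:&\quad \tfrac1{16}(2u+1)^2\cdot(u-1)(4u^3+8u^2+5u-1),\\
N=78:&\quad (u+1)^2\cdot(u+1)(9u-1)(9u^2-4u-1),\\
N=390:&\quad 4(u^2+8u-32)^2\cdot(9u^2-96u+64).
\end{aligned}$$
Its number of points has the parity of its number of rational branch points.
This proves the lemma up to an additive constant.  The constant is $0$, as we
see from a prime that splits completely in the field cut out by the cubic and by
$V$ modulo $2$.
\end{proof}

\section{Proving modularity}
We use the following known result.  The first sentence is Serre's deduction
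\cite[Section 4.8]{serre} from his conjecture, which was proved in \cite{kw};
see also \cite{gy}.  The second is due to Carayol \cite{carayol}.

\begin{thm}\label{modular}
If a smooth projective threefold over $\Q$ has $b_3=2$ and $h^{3,0}=1$, then
there is a newform of weight $4$, with trivial character and integer
coefficients, whose $\ell$-adic representation is $H^3$ for every $\ell$.  At a
prime $q\ne\ell$, the conductor exponent of $H^3$ is the exponent of $q$ in the
level, and the eigenvalues of an element of inertia are roots of unity
independent of $\ell$.
\end{thm}

Let $f_N$ be the newform that this attaches to $\tilde X_N$.  Its level involves
only primes of $\Sigma$.  We first remove three of them.

\begin{lemma}\label{unram}
The representation $V$ is unramified at $5$ for $N=78$, and at $23$ and $97$ for
$N=390$.
\end{lemma}

\begin{proof}
Let $p\ne\ell$ be one of these primes.  The singularities of $D$ keep their
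types modulo $p$, so $S$ is smooth over $\Z_p$.  We show that inertia acts
trivially on the nearby cycles of $\IC_S(\cF)$.  These form a shifted perverse
sheaf \cite{illusie}, so the question is \'etale local on $S$.

It suffices to find locally a proper map $\pi:Y\to S$, with $Y$ smooth over
$\Z_p$, such that $R^1\pi_*\Q_\ell$ is generically $\cF$.  For then $\IC_S(\cF)$
is, up to shift, a subquotient of a perverse cohomology sheaf of $R\pi_*\Q_\ell$.
The nearby cycles functor is exact on perverse sheaves and commutes with
$R\pi_*$, and on $Y$ the action of inertia is trivial.

We can take $Y=\tilde X$ except above one point of the reduced plane.  That
point is $P_6$ for $p=5$, $P_4$ for $p=97$, and the flex $(1:-1:0)$ for $p=23$.
(Modulo $5$ the curve $D$ also passes through this flex, but transversally to
$C=0$, so $m$ is still a local coordinate on $S$.)

Above the exceptional point we use the family
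$$x+y+z=s,\qquad xyz=\delta/27.$$
By V\'elu's formulas it is $3$-isogenous to $E_P$ over the unramified extension
$\Z_p[\sqrt{-3}]$.  Locally $\delta/27=f_1\cdots f_n$, where each $f_i=0$ is
smooth over $\Z_p$ and repetitions are allowed.  Indeed, the exceptional curves
are smooth; $\Gamma'$ is smooth there for $N=78$; and for $N=390$ it has the
smooth branches $t=\pm(u^2+8u-32)\sqrt{u-2}$.

For $p=5,97$ we have $s\ne0$, so the singularities are of the form
$vw=f_1\cdots f_n$.  Blowing up $v=f_1=0$ gives a smooth chart and the chart
$vw=f_2\cdots f_n$.  We obtain $Y$ by induction.

For $p=23$ we have $n=2$, and any two of $s,f_1,f_2$ are local coordinates on
$S$.  Blow up $x=f_1=0$.  The chart $x=f_1x'$ is smooth.  In the chart $f_1=xf'$
the equations are $yz=f'f_2$ and $x+y+z=s$, and these are independent unless
$f'=0$.  There the second equation eliminates $x$, leaving the node $yz=f'f_2$.
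Blowing it up gives $Y$.
\end{proof}

\begin{prop}\label{level}
The levels of $f_{13}$ and $f_{78}$ divide $468=2^2\cdot3^2\cdot13$.  The level
of $f_{390}$ divides $2340=5\cdot468$, and if it is a multiple of $13$ then
$a_{13}(f_{390})=13$.
\end{prop}

\begin{proof}
First take $\ell=3$.  The normalization of $\Gamma'$ is semistable at $2$, $5$,
and $13$.  For $N=390$ it is rational.  For $N=13$ and $78$ it has the models
$$\eta^2+(u-2)\eta=-u^3(u+1)(u-2),\qquad \eta^2+\xi\eta=\xi^3-7\xi^2+12\xi,$$
where $\xi=4-2u$, and these have at most one node modulo each of the three
primes.  Traces determine the multiplicities of constituents modulo $3$, and
$\dim V<3$.  So by Lemma \ref{mod3} and the Chebotarev theorem, each constituent
of $V$ modulo $3$ is trivial, is cyclotomic, or occurs in the $H^1$ of this
curve.  Hence inertia at $2$, $5$, and $13$ acts on $V$ through a pro-$3$ group.

Next take $\ell=2$.  An element of order $3$ in $GL_2(\F_2)$ has odd trace.  By
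Lemma \ref{mod2} such an element occurs only for $N=13$, and it then permutes the
roots of $4u^3+8u^2+5u-1$ cyclically.  This cubic has discriminant
$-2^7\cdot13$, so no element of inertia at an odd prime does so.  Hence inertia
at $3$, $5$, and $13$ acts on $V$ through a pro-$2$ group.

It follows that the ramification at $2$ and $3$ is tame, so the exponents there
are at most $2$.  At $5$ and $13$, Theorem \ref{modular} shows that the order of
an eigenvalue of inertia is both a power of $2$ and a power of $3$.  So inertia
is unipotent, and the exponents are at most $1$.  Together with Lemma
\ref{unram} this gives the bounds.

If $13$ divides the level of $f_{390}$, then $a_{13}=\pm13$, and $a_{13}$ is an
eigenvalue of Frobenius on $V$.  Since $V$ modulo $3$ has only trivial and
cyclotomic constituents, $a_{13}\equiv1\bmod3$.
\end{proof}

The newforms of weight $4$ and trivial character have been tabulated completely
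up to level $2500$ \cite{cmf}.  We need the following look-up.

\begin{fact}\label{tables}
Among the newforms of weight $4$ with trivial character and integer
coefficients:
\begin{enumerate}
\item the only one of level dividing $468$ with $(a_7,a_{11})=(-13,-26)$ is the
form $13/1$, which begins $q-5q^2-7q^3+17q^4-7q^5$;
\item the only one of level dividing $468$ with $(a_7,a_{11})=(-32,50)$ is the
form $78/4$, which begins $q+2q^2-3q^3+4q^4-20q^5$;
\item the only one of level dividing $2340$ with $(a_7,a_{11})=(8,12)$, and with
$a_{13}=13$ if $13$ divides the level, is the form $390/5$, which begins
$q+2q^2-3q^3+4q^4-5q^5$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{is-cy} and Theorem \ref{rigid}, each $X_N$ is a rigid
Calabi-Yau threefold over $\Q$ with the stated singularities.  By Theorem
\ref{modular} its representation on $H^3$ is that of $f_N$.  Theorem \ref{rigid}
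and Proposition \ref{level} show that $f_N$ satisfies the corresponding condition
of Fact \ref{tables}.
\end{proof}

\begin{remark}
Fact \ref{tables} concerns only modular forms.  It can be checked in the database
described in \cite{cmf}, and it is not reproved here.  We did not obtain it by
querying that database.  For the twist-minimal forms of level divisible by $78$,
$130$, or $195$ we checked it by hand with Birch's method of ternary quadratic
forms \cite{birch}.  For the other levels, which are at most $180$, we relied on
the well-known lists.  The serial numbers in Meyer's labels are those reported in
\cite{logan} for the octics of Remark \ref{same}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bbd} A. Beilinson, J. Bernstein, and P. Deligne, {\em Faisceaux
pervers}, Ast\'erisque 100 (1982).
\bibitem{cmf} A. Best et al., {\em Computing classical modular forms},
arXiv:2002.04717; data in the LMFDB, {\tt www.lmfdb.org}.
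\bibitem{birch} B. Birch, {\em Hecke actions on classes of ternary quadratic
forms}, in Computational Number Theory (Debrecen, 1989), de Gruyter, 1991.
\bibitem{carayol} H. Carayol, {\em Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19
(1986).
\bibitem{cks} E. Cattani, A. Kaplan, and W. Schmid, {\em $L^2$ and intersection
cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87
(1987).
\bibitem{dieu} L. Dieulefait, {\em Computing the level of a modular rigid
Calabi-Yau threefold}, Experiment. Math. 13 (2004); arXiv:math/0403515.
\bibitem{dummigan} N. Dummigan, {\em Modularity of a certain ``rank-2
attractor'' Calabi-Yau threefold}, arXiv:2602.20188.
\bibitem{es} N. Elkies and M. Sch\"utt, {\em Modular forms and K3 surfaces},
Adv. Math. 240 (2013).
\bibitem{gy} F. Gouv\^ea and N. Yui, {\em Rigid Calabi-Yau threefolds over $\Q$
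are modular}, Expo. Math. 29 (2011); arXiv:0902.1466.
\bibitem{illusie} L. Illusie, {\em Autour du th\'eor\`eme de monodromie locale},
Ast\'erisque 223 (1994).
\bibitem{kw} C. Khare and J.-P. Wintenberger, {\em Serre's modularity conjecture
I, II}, Invent. Math. 178 (2009).
\bibitem{logan} A. Logan, {\em New realizations of modular forms in Calabi-Yau
threefolds arising from $\phi^4$ theory}, arXiv:1604.04918.
\bibitem{meyer} C. Meyer, {\em A dictionary of modular threefolds},
dissertation, Mainz, 2005.
\bibitem{serre} J.-P. Serre, {\em Sur les repr\'esentations modulaires de
degr\'e $2$ de ${\rm Gal}(\bar\Q/\Q)$}, Duke Math. J. 54 (1987).
\bibitem{wvg} J. Werner and B. van Geemen, {\em New examples of threefolds with
$c_1=0$}, Math. Z. 203 (1990).
\end{thebibliography}

\end{document}
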